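\documentclass[aps,twocolumn,nofootinbib,notitlepage,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Hybrid fractonic superfluids beyond the harmonic approximation:\\ An exact criterion for symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hybrid fractonic superfluids are condensates of several boson species in which only certain combinations of the higher moments are conserved. Wang, Chen, and Ye [arXiv:2412.10280] obtained the dimensions at which two series of such models order at zero temperature, within a harmonic theory. We solve this problem without approximation, for every hybridization of polynomial moments and at both zero and positive temperature. The conservation laws determine one infrared integral for each candidate order parameter. If it diverges, the order parameter vanishes for all local symmetric Hamiltonians, assuming a bounded density response at zero temperature. If it converges for a charged operator, we prove that the operator condenses in an interacting quantum rotor model at large hopping, with all vortices included. Ground-state correlation functions of this model are bounded on both sides by exponentials of the same integral. For \textit{Model Series A}, we prove the predicted partial breaking of charge symmetry and find its thermal counterpart. For \textit{Model Series B}, a species hybridized at order $N_a$ has ground-state critical dimension $N_a+1$ however the moments are paired, while the thermal critical dimension depends on the pairing. In the two-dimensional dipole-quadrupole model, a correlation function reported to follow a power law is shown to decay as $e^{-\Theta(\ln^2|\x|)}$.
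\end{abstract}
\maketitle

\section{Introduction}

Many-body systems that conserve dipole or higher moments have become a central part of fracton physics~\cite{Pretko,Gromov}. An isolated particle in such a system cannot hop, and transport proceeds through coordinated moves of several particles. Strongly tilted optical lattices realize these constraints approximately~\cite{tilt1,tilt2}.

The constraints also change the conditions for spontaneous symmetry breaking (SSB). Condensates of constrained bosons, called fractonic superfluids~\cite{FS1,FS2}, have soft Goldstone modes and need more spatial dimensions than ordinary superfluids to support off-diagonal long-range order (ODLRO)~\cite{FS1,Stahl,DBHM}. Wang, Chen, and Ye~\cite{WCY} introduced \textit{hybrid fractonic superfluids} (HFS), where a conserved moment combines several species. In their Model Series A, the combined moments share one order $N$, and the relative charge symmetries were predicted to break in $d=N+1$ dimensions. In their Model Series B the orders differ, and one dipole-quadrupole example was analyzed, partly numerically. These calculations are made at temperature $T=0$ and expand the Hamiltonian to second order in the phases. They therefore omit vortices and interactions between Goldstone modes. Quadratic Goldstone actions have since been derived for general modulated symmetries~\cite{CZL}.

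The rigorous results on multipole symmetries exclude order. Kapustin and Spodyneiko~\cite{KS} showed that dipole conservation forbids charge order in clustering states for $d\le4$ at $T>0$, and for $d\le2$ at $T=0$ when the compressibility is finite. Feistl, Schraven, and Warzel~\cite{FSW} removed the clustering assumption at $T>0$. They proved that, if all moments up to order $N$ are conserved, those of order $j$ are unbroken for $d\le2(N-j+1)$. Both works treat one charge density with a complete set of moments, and neither shows that order appears above the bound.

For an ordinary $U(1)$ symmetry, order has been proved by reflection positivity~\cite{FSS,WPS}, by vortex expansions~\cite{FS82,KK}, and by comparison with disordered models~\cite{GS,DEG}. Vortex expansions also apply to classical crystals with dislocations~\cite{BCHMR,GT}, and a recent preprint treats quantum antiferromagnets by a multiscale method~\cite{MS}. We know of no earlier proof of charge order in a compact boson or rotor model with conserved dipole or higher moments, hybridized or not.

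In this paper, we give a necessary and sufficient condition for charge order that covers all hybrid moments. The results are listed here, and the long derivations are placed in the appendices.
\begin{itemize}
\item The conservation laws assign an integral $G_s(\nu)$ to an operator that changes the occupation numbers by $\nu$. If $G_s(\nu)=\infty$, the operator has zero expectation value in a broad class of boson, fermion, spin, and rotor models (Theorem~\ref{thm1}). No clustering is assumed, even at $T=0$.

\item In the rotor model with the same symmetry, the expectation value is at least $e^{-\varepsilon G_s(\nu)}$ at large hopping (Theorem~\ref{thm2}). At $T=0$ there is an upper bound of the same form. As a special case, rotor models attain the dimension bounds of Refs.~\cite{KS,FSW}.

\item For Model Series A, we obtain every critical dimension at $T=0$ and at $T>0$. For Model Series B, we obtain them at $T=0$ for all orders and all pairings of moments, and we show that at $T>0$ the orders alone do not fix them. Table~\ref{tab} collects the values. We also correct the decay law given in Ref.~\cite{WCY} for the second species in two dimensions.
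\end{itemize}

\begin{table*}[t]
\caption{Lowest spatial dimension in which a charge symmetry can break. Below each entry, order is excluded by Theorem~\ref{thm1}. From that entry upward, the rotor model orders by Theorem~\ref{thm2}. A dagger marks the hybrid cases that were predicted in the harmonic approximation in Ref.~\cite{WCY}.}
\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{ruledtabular}
\begin{tabular}{llcc}
Conservation law & Charge symmetry & $T=0$ & $T>0$\\
\hline
All moments up to order $N$, one species & particle number & $N+2$ & $2N+3$\\
Model Series A, $[d,N,m,m']$ & relative charges of hybridized species & $(N+1)^\dagger$ & $2N+1$\\
 & their total charge; other species & $(N+2)^\dagger$ & $2N+3$\\
Model Series B, any orders and pairing & species $a$ & $N_a+1$ & $2N_a+1$ or $2N_a+2$\\
Dipole $x_i$ paired with quadrupole $x_i^2$ & species 1; species 2 & $2^\dagger$; $3^\dagger$ & $3$; $5$\\
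Dipole $x_i$ paired with quadrupole $x_1x_i$ & species 2 & $3$ & $6$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Section~\ref{sec:models} sets up the symmetries and the Hamiltonians, and Sec.~\ref{sec:crit} states the criterion. Sections~\ref{sec:A} and~\ref{sec:B} apply it to the two model series. Section~\ref{sec:out} lists what remains open.

\section{Hamiltonians with arbitrary hybrid moments}
\label{sec:models}

We first describe a hybrid symmetry through the moves it allows. We then define the Hamiltonians and the integral that controls their order.

\subsection{Conserved quantities and allowed moves}

Consider $m$ species on $\Z^d$, with commuting integer-valued number operators $\hat n_{a,\x}$. For a real function $u$ on the sites $(a,\x)$, write $\hat n(u)=\sum u_{a,\x}\hat n_{a,\x}$. A hybrid symmetry is a finite-dimensional real space $\cP$ of $\R^m$-valued polynomials that is invariant under lattice translations and contains all constants. The conserved quantities are
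\begin{align}
\hat Q_p=\hat n(p),\qquad p\in\cP .
\end{align}
A constant $c\in\R^m$ generates a charge symmetry $U(1)_c$.

A \textit{pattern} $\nu$ is an integer function on the sites with finite support, and we write $u(\nu)=\sum u_{a,\x}\nu_{a,\x}$. An operator $\hat O$ has pattern $\nu$ if
\begin{align}
[\hat n(u),\hat O]=u(\nu)\,\hat O\quad\text{for all }u .
\label{pattern}
\end{align}
Every monomial in creation and annihilation operators has a pattern. We denote by $e_a$ one particle of species $a$ at the origin, and by $\nu^{\x}$ the translate of $\nu$ by $\x$. We set $\Delta_i\nu=\nu^{\hat x_i}-\nu$, and $\Delta^\mu=\prod_i\Delta_i^{\mu_i}$ for a multi-index $\mu$.

The moves allowed by the symmetry form the group
\begin{align}
\cM=\{\nu:\ p(\nu)=0\ \text{for all }p\in\cP\}.
\end{align}
Translations make $\cM$ a submodule of a finitely generated module over the ring of integer Laurent polynomials, as in the theory of stabilizer codes~\cite{Haah}. This ring is Noetherian. Hence there are finitely many moves $h_\alpha$ whose translates generate $\cM$, and we fix such a set.

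\subsection{Lattice Hamiltonians}

The general Hamiltonian in a box $\Lambda$ is
\begin{align}
H_\Lambda=\hat V+\sum_{\x,h}\hat W_{\x,h}+H_{\partial\Lambda}.
\label{Hgen}
\end{align}
Here $\hat V$ commutes with every $\hat n_{a,\x}$, $h$ runs over a finite subset of $\cM$, and $\hat W_{\x,h}$ has pattern $h^\x$. The term $H_{\partial\Lambda}$ acts within a fixed distance of the boundary and may break the symmetry. The Bose-Hubbard models of Refs.~\cite{WCY,DBHM} have this form. We say that $U(1)_c$ is broken if some operator whose pattern has $c(\nu)\ne0$ keeps a nonzero expectation value as $\Lambda\to\Z^d$.

To prove that order exists, we use the rotor model
\begin{align}
H^{\rm rot}_\Lambda=\frac U2\sum_{a,\x\in\Lambda}\hat n_{a,\x}^2-J\sum_{\x,\alpha}\cos\theta(h_\alpha^\x),
\label{Hrot}
\end{align}
where $U,J>0$, $\theta_{a,\x}\in\R/2\pi\Z$, $\hat n=-i\partial/\partial\theta$, and $\theta=0$ outside $\Lambda$. It is the usual phase-only form of a Bose-Hubbard model at large integer filling, with $\hat\Phi_a^\dagger(\x)=e^{i\theta_{a,\x}}$. In the Gibbs state, or in the unique ground state, define
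\begin{align}
\cC(\nu)=\lim_{\Lambda\to\Z^d}\langle e^{i\theta(\nu)}\rangle_\Lambda .
\end{align}
The limit exists by monotonicity (Appendix~\ref{app:comp}). This one function contains the order parameters and the correlation functions. For example, $\cC(e_a^\x-e_a)=\langle\hat\Phi_a^\dagger(\x)\hat\Phi_a(\mathbf 0)\rangle$.

\subsection{Stiffness matrix}

The cost of a small phase twist $u$ is measured by
\begin{align}
\cE(u)=\sum_{\x,\alpha}u(h_\alpha^\x)^2=\langle u,Ku\rangle .
\end{align}
With $\tilde\nu_a(\kk)=\sum_\x\nu_{a,\x}e^{-i\kk\cdot\x}$, the operator $K$ becomes the $m\times m$ matrix $K(\kk)=\sum_\alpha\tilde h_\alpha\tilde h_\alpha^\dagger$. Throughout the paper,
\begin{align}
s=\tfrac12\ \text{ at }T=0,\qquad s=1\ \text{ at }T>0 .
\end{align}
The controlling integral is
\begin{align}
G_s(\nu)=\int\!\frac{d^d\kk}{(2\pi)^d}\,\tilde\nu^\dagger K^{-s}\tilde\nu
=\sup_u\frac{u(\nu)^2}{\langle u,K^su\rangle}.
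\label{G}
\end{align}
The integral runs over $[-\pi,\pi]^d$ and the supremum over real $u\neq0$ of finite support.

We write $k=|\kk|$, use $C,C'$ for positive constants, and write $X\asymp Y$ when $X/C\le Y\le CX$. Any $h\in\cM$ is a finite combination of translates of the $h_\alpha$, so
\begin{align}
\tilde h(\kk)\tilde h(\kk)^\dagger\le C_hK(\kk).
\label{dom}
\end{align}
Another set of moves that generates $\cM$, even with rational coefficients, therefore changes $K$ only by bounded factors. The same holds for $G_s$, because $K\mapsto K^{-s}$ reverses operator inequalities. The finiteness of $G_s(\nu)$ is thus a property of $\cP$ and $\nu$ alone. Since $\Delta^\mu e_a\in\cM$ for large $|\mu|$, the matrix $K(\kk)$ is invertible at $\kk\ne0$.

\section{Criterion for symmetry breaking}
\label{sec:crit}

\subsection{Absence of order}

\begin{theorem}\label{thm1}
Let $\hat O$ have pattern $\nu$, and let $\langle\cdot\rangle_\Lambda$ be Gibbs states or ground states of Eq.~(\ref{Hgen}). Assume that $|\langle\hat W_{\x,h}\rangle_\Lambda|$ and $\langle\hat O^\dagger\hat O+\hat O\hat O^\dagger\rangle_\Lambda$ are uniformly bounded. At $T=0$, assume also that
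\begin{align}
\langle\delta\hat n(u)\,(H_\Lambda-E_0)^{-1}\delta\hat n(u)\rangle_\Lambda\le\chi\|u\|^2
\label{chi}
\end{align}
for all $u$ and $\Lambda$, where $\delta\hat n=\hat n-\langle\hat n\rangle_\Lambda$ and $E_0$ is the ground energy. Then
\begin{align}
\limsup_{\Lambda\to\Z^d}|\langle\hat O\rangle_\Lambda|^2\le\frac{C}{G_s(\nu)} .
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:nogo}. The first assumption is automatic for uniformly bounded operators and is a bound on density moments for bosons. Equation~(\ref{chi}) says that the static density response is bounded at all wavelengths. Some such condition is needed, since free bosons condense at $T=0$ in every dimension. The rotor model satisfies it with $\chi=1/(2U)$.

\subsection{Existence of order and correlation functions}

\begin{theorem}\label{thm2}
The rotor model (\ref{Hrot}) has the following properties.

(a) Let $d\ge2$ if $T=0$, and $d\ge3$ if $T>0$. For each $\varepsilon>0$ there is a number $\kappa_0$, depending only on $\varepsilon$ and the moves $h_\alpha$, such that $J\ge\kappa_0\max(U,T)$ implies
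\begin{align}
\cC(\nu)\ge e^{-\varepsilon G_s(\nu)}\quad\text{for every pattern }\nu .
\label{lower}
\end{align}

(b) At $T=0$, for all $d$, $U$, and $J$,
\begin{align}
\cC(\nu)\le e^{-\frac\lambda2G_{1/2}(\nu)},\quad
\lambda=\min\Big\{\frac1{\|\nu\|},\frac13\sqrt{\frac UJ}\Big\},
\label{upper}
\end{align}
where $\|\nu\|$ is the $\ell^2$ norm.
\end{theorem}

Part (b) follows from the complex shift of McBryan and Spencer~\cite{McBS} (Appendix~\ref{app:path}). Part (a) is the main result and is proved in two steps. In Appendix~\ref{app:comp}, we insert random phases into the path integral, which can only lower correlations~\cite{MMP}. We choose their distribution so that the average is \textit{exactly} a classical Villain model. The variables of this model are the phases of a basis of local multipoles, and its couplings join nearest neighbors for every $\cP$. Its defects are then ordinary closed vortices with vector-valued charges. In Appendix~\ref{app:vortex}, we sum over them by adapting the expansion of Refs.~\cite{FS82,KK}.

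Because $G_s(\nu^\x-\nu)\le4G_s(\nu)$, a finite $G_s(\nu)$ also gives ODLRO:
\begin{align}
\inf_\x\,\cC(\nu^\x-\nu)\ge e^{-4\varepsilon G_s(\nu)}>0 .
\end{align}

\subsection{Power counting and the criterion}

Two estimates decide most cases.

\begin{lemma}\label{lem:pc}
(i) Suppose $\cP$ contains $c\,f(\x)$ for a unit vector $c\in\R^m$ and all polynomials $f$ of degree less than $n$. Then $\tilde\nu^\dagger K^{-s}\tilde\nu\ge|c\cdot\tilde\nu|^2/(Ck^{2sn})$. Hence $G_s(\nu)=\infty$ if $c(\nu)\ne0$ and $d\le2sn$.

(ii) Suppose $\Delta^\mu\nu\in\cM$ for all $|\mu|=n$. Then $\tilde\nu^\dagger K^{-s}\tilde\nu\le Ck^{-2sn}$. Hence $G_s(\nu)<\infty$ if $d>2sn$.
\end{lemma}

\begin{proof}
(i) The assumption gives $c\cdot\tilde h_\alpha=O(k^n)$, so $c^\dagger K^sc\le(c^\dagger Kc)^s\le Ck^{2sn}$. Now use $|c\cdot\tilde\nu|^2\le(c^\dagger K^sc)(\tilde\nu^\dagger K^{-s}\tilde\nu)$ and $c\cdot\tilde\nu(\mathbf 0)=c(\nu)$.

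(ii) Summing Eq.~(\ref{dom}) over $\mu$ gives $k^{2n}\tilde\nu\tilde\nu^\dagger\le CK$, which is the claim for $s=1$. The case $s=\frac12$ follows from
\begin{align}
\tilde\nu^\dagger K^{-1/2}\tilde\nu\le|\tilde\nu|\,(\tilde\nu^\dagger K^{-1}\tilde\nu)^{1/2}.
\label{CS}
\end{align}
\end{proof}

Part (i) with $n=1$ applies to every $\cP$. It shows that a charged pattern can have finite $G_s$ only in the dimensions covered by Theorem~\ref{thm2}(a). The two theorems therefore combine into a criterion valid for all $d$:
\begin{quote}
\textit{Some Hamiltonian satisfying the assumptions of Theorem~\ref{thm1} breaks $U(1)_c$ if and only if there is a pattern with $c(\nu)\ne0$ and $G_s(\nu)<\infty$. At large $J$, the rotor model breaks all such symmetries at once.}
\end{quote}

As a first application, take one species with all moments up to order $N$ conserved. By Lemma~\ref{lem:pc} with $n=N+1$, charge order is possible exactly for $d>2s(N+1)$. For $|\mu|=j\le N$, the pattern $\Delta^\mu e_1$ carries a moment of order $j$, and part (ii) applies with $n=N-j+1$. This pattern orders at $T>0$ for $d>2(N-j+1)$, which is the complement of the range excluded in Ref.~\cite{FSW}.

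\section{Exact results for Model Series A}
\label{sec:A}

\subsection{Critical dimensions}

In the $[d,N,m,m']$ model of Ref.~\cite{WCY}, with $N\ge1$, all moments of order below $N$ are conserved separately for each species. At order $N$, the conserved moments are those of the total density of species $1,\dots,m'$, and those of each species $a>m'$. For $[d,1,2,2]$, the group $\cM$ is generated by $\Delta_i\Delta_je_a$ and $\Delta_i(e_1-e_2)$, which are the hopping processes of the lattice model in that paper.

Suppose first that $c_1=\dots=c_{m'}$. Lemma~\ref{lem:pc}(i) holds with $n=N+1$, and part (ii) holds for each $e_a$ with the same $n$. Suppose instead that $c_a\ne c_b$ for some $a,b\le m'$. Then part (i) holds with $n=N$, and part (ii) holds for $e_a-e_b$ with $n=N$. For $c\neq0$, we conclude that $U(1)_c$ can break if and only if
\begin{align}
d>\begin{cases}2s(N+1),&c_1=\dots=c_{m'},\\ 2sN,&\text{otherwise.}\end{cases}
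\end{align}
At $T=0$, this proves the partial breaking at $d=N+1$ predicted in Ref.~\cite{WCY}. At $T>0$, partial breaking is enforced in the two dimensions $d=2N+1$ and $2N+2$. In particular, the three-dimensional rotor model with conserved total dipole moment has $\langle\hat\Phi_1^\dagger\hat\Phi_2\rangle\ne0$ at low temperature and large $J/U$, although $\langle\hat\Phi_a\rangle=0$ at every $T>0$.

\subsection{Correlation functions}

Let $T=0$ and $d=N+1$. The two parts of Lemma~\ref{lem:pc} give $[K^{-1/2}]_{aa}\asymp k^{-d}$, so $G_{1/2}(e_a^\x-e_a)\asymp\ln|\x|$. For large $J/U$ and large $|\x|$, Theorem~\ref{thm2} yields
\begin{align}
|\x|^{-C}\le\langle\hat\Phi_a^\dagger(\x)\hat\Phi_a(\mathbf 0)\rangle\le|\x|^{-C'} .
\end{align}
Algebraic order of each species thus coexists with true ODLRO of the particle-hole pairs, and vortices destroy neither.

\section{Exact results for Model Series B}
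\label{sec:B}

\subsection{Stiffness matrix}

Let $m\ge2$ species be hybridized at orders $1\le N_1<\dots<N_m$. Following Ref.~\cite{WCY}, the hybrid moments are
\begin{align}
\hat Q^{(i)}_{\rm mix}=\sum_{a,\x}\ell^{N_m-N_a}\,\x^{\mu_a(i)}\,\hat n_{a,\x}.
\end{align}
As $i$ varies, $\mu_1(i)$ runs once through all multi-indices of degree $N_1$, and $\mu_a(i)$ runs through distinct multi-indices of degree $N_a$. We call this assignment the \textit{pairing}. Every other moment of species $a$ of order at most $N_a$ is conserved separately. We take $\ell>0$ rational in lattice units, so that the species can exchange moments through integer moves.

Set $q_{a,i}=\ell^{N_m-N_a}\mu_a(i)!$. Over the rationals, $\cM$ is generated by
\begin{align}
\Delta^\mu e_a\ \ (|\mu|=N_a+1),\quad
\frac{\Delta^{\mu_a(i)}e_a}{q_{a,i}}-\frac{\Delta^{\mu_b(i)}e_b}{q_{b,i}} .
\label{movesB}
\end{align}
Put $\Omega=\kk/k$ and $v_{a,i}=\Omega^{\mu_a(i)}/q_{a,i}$. For $\tilde u\in\mathbb C^m$, let $\psi_a=(ik)^{N_a}\tilde u_a$. Appendix~\ref{app:B} verifies Eq.~(\ref{movesB}) and shows that
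\begin{align}
\tilde u^\dagger K(\kk)\tilde u&\asymp\psi^\dagger[\Gamma(\Omega)+k^2]\psi,
\label{KB}\\
\psi^\dagger\Gamma\psi&=\sum_i\sum_{a<b}|v_{a,i}\psi_a-v_{b,i}\psi_b|^2 .\nonumber
\end{align}
The directions in which $\Gamma$ is singular carry the softest modes.

\subsection{Critical dimensions}

Lemma~\ref{lem:pc}(i) protects the charge symmetry of species $a$ for $d\le2sN_a$. Appendix~\ref{app:B} shows that, for every pairing, this symmetry can break when $d\ge2s(N_a+1)$. At $T=0$ the two ranges cover all dimensions:
\begin{align}
\text{species $a$ can order}\iff d\ge N_a+1 .
\end{align}
Hybridization therefore lowers the ground-state critical dimension of every participating species by exactly one.

At $T>0$ only $d=2N_a+1$ remains. In that dimension,
\begin{align}
G_1(e_a)\asymp\int d\Omega\,[\Gamma(\Omega)^{-1/2}]_{aa},
\label{angular}
\end{align}
and the outcome depends on the pairing. Take $m=2$, $N_1=1$, and $N_2=2$. The example of Ref.~\cite{WCY} pairs $x_i$ with $x_i^2$, which gives
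\begin{align}
\det\Gamma=\frac1{4\ell^2}\sum_{i<j}\Omega_i^2\Omega_j^2(\Omega_i-\Omega_j)^2 .
\label{det}
\end{align}
The zeros are isolated and quadratic, so Eq.~(\ref{angular}) converges for $d\ge3$. The thermal critical dimensions of the two species are $3$ and $5$. If $x_i$ is paired with $x_1x_i$, the matrix $\Gamma$ is singular on the whole equator $\Omega_1=0$. In $d=5$, every pattern that carries charge of species 2 then has $G_1=\infty$ (Appendix~\ref{app:B}), and its critical dimension is $6$. These two models conserve equally many moments of the same orders.

\subsection{Correlation functions}

Consider the pairing of $x_i$ with $x_i^2$ at $d=2$ and $T=0$. Species 1 has ODLRO. For species 2, Appendix~\ref{app:B} gives
\begin{align}
[K^{-1/2}]_{22}&\asymp k^{-2}(\det\Gamma+k^2)^{-1/2},
\label{K22}\\
G_{1/2}(e_2^\x-e_2)&\asymp\ln^2|\x| .
\label{log2}
\end{align}
One logarithm comes from the radial integral. The other comes from the soft lines $k_1=0$, $k_2=0$, and $k_1=k_2$. For large $J/U$ and large $|\x|$ in any direction, Theorem~\ref{thm2} implies
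\begin{align}
e^{-C\ln^2|\x|}\le\langle\hat\Phi_2^\dagger(\x)\hat\Phi_2(\mathbf 0)\rangle\le e^{-C'\ln^2|\x|}.
\end{align}
The decay is faster than every power and slower than every stretched exponential. Reference~\cite{WCY} reported a power law on the basis of a numerical integration. Since $G_{1/2}$ is, up to bounded factors, the phase variance of the harmonic theory, the correction applies to that theory as well.

\section{Summary and Outlook}
\label{sec:out}

We have shown that the integral (\ref{G}) decides which charge symmetries can break under any hybrid conservation law, and that a rotor model realizes every allowed breaking. For that model, the same integral also fixes the form of the ground-state correlation functions.

The results have three limits. First, the existence of order is proved for rotors. For Bose-Hubbard models at finite filling we have only Theorem~\ref{thm1}. Second, we have not optimized $\kappa_0$, so the proof does not locate the phase boundaries or the intermediate phases proposed in Ref.~\cite{WCY}. Third, the lower bound does not cover neutral operators for $d=1$ at $T=0$ or for $d\le2$ at $T>0$. Defects are point-like there, and a Kosterlitz-Thouless analysis such as that of Ref.~\cite{KT} is needed. It would also be useful to extend the criterion to angular moments~\cite{FS2} with additional subsystem conservation laws, where the space of conserved quantities is infinite-dimensional.

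\onecolumngrid
\appendix

\section{Derivation of the bound on order parameters}
\label{app:nogo}

We prove Theorem~\ref{thm1}. Let $u$ be real and supported away from the boundary, so that $\hat n(u)$ commutes with $H_{\partial\Lambda}$. Equations~(\ref{pattern}) and~(\ref{dom}) give
\begin{align}
\langle[\hat n(u),[H_\Lambda,\hat n(u)]]\rangle=-\sum_{\x,h}u(h^\x)^2\langle\hat W_{\x,h}\rangle\le C\,\cE(u).
\label{double}
\end{align}

\subsection{Positive temperature}

Bogoliubov's inequality reads
\begin{align}
|\langle[\hat n(u),\hat O]\rangle|^2\le\frac1{2T}\langle\hat O^\dagger\hat O+\hat O\hat O^\dagger\rangle\,\langle[\hat n(u),[H_\Lambda,\hat n(u)]]\rangle .
\end{align}
Hence $u(\nu)^2|\langle\hat O\rangle|^2\le C\cE(u)$. We let $\Lambda\to\Z^d$ at fixed $u$ and then take the supremum in Eq.~(\ref{G}).

\subsection{Zero temperature}

We use a matrix version of the uncertainty argument of Refs.~\cite{PS,KS}. Let $\Pi$ project onto the sites of a fixed box, and let $\Lambda$ be much larger. On the range of $\Pi$, define $S$ by $\langle v,Su\rangle=\langle\delta\hat n(v)\delta\hat n(u)\rangle$. The matrix $S$ is real and positive semidefinite. The Cauchy-Schwarz inequality gives
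\begin{align}
\langle v,Su\rangle^2\le\langle\delta\hat n(v)(H_\Lambda-E_0)^{-1}\delta\hat n(v)\rangle\,
\langle\delta\hat n(u)(H_\Lambda-E_0)\delta\hat n(u)\rangle\le C\chi\|v\|^2\cE(u),
\end{align}
because the second factor is half of the double commutator (\ref{double}). Thus $S^2\le C\chi\,\Pi K\Pi$. The square root preserves operator inequalities, so $S\le(C\chi\,\Pi K\Pi)^{1/2}$. On the other hand,
\begin{align}
u(\nu)^2|\langle\hat O\rangle|^2=|\langle[\delta\hat n(u),\hat O]\rangle|^2\le2\langle u,Su\rangle\,\langle\hat O^\dagger\hat O+\hat O\hat O^\dagger\rangle .
\end{align}
We let $\Lambda\to\Z^d$ and then $\Pi\to1$. The operators $\Pi K\Pi$ are uniformly bounded and converge strongly to $K$, so their square roots converge strongly to $K^{1/2}$. We obtain $u(\nu)^2\limsup|\langle\hat O\rangle|^2\le C\langle u,K^{1/2}u\rangle$, and Eq.~(\ref{G}) completes the proof.

Finally we check Eq.~(\ref{chi}) for the rotor model. Replacing $\hat n$ by $\hat n-tu$ cannot lower the ground energy, since $|(-i\nabla-tu)\Psi|\ge|\nabla|\Psi||$ for every wavefunction $\Psi$. The ground state is real, so $\langle\hat n\rangle=0$. The energy shift at order $t^2$ is therefore nonnegative:
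\begin{align}
\tfrac U2\|u\|^2-U^2\langle\delta\hat n(u)(H^{\rm rot}_\Lambda-E_0)^{-1}\delta\hat n(u)\rangle\ge0 .
\end{align}

\section{Path integral and the upper bound on correlation functions}
\label{app:path}

\subsection{Discrete imaginary time}

Let $t$ run over multiples of a step $\delta$, and consider the weight
\begin{align}
F(\theta)=\exp\Big[\frac1{U\delta}\sum_{t,a,\x}\cos(\theta_{t+\delta,a,\x}-\theta_{t,a,\x})+J\delta\sum_{t,\x,\alpha}\cos\theta_t(h_\alpha^\x)\Big],
\label{F}
\end{align}
with $\theta=0$ outside $\Lambda$. At $T>0$, time is periodic with period $1/T$. At $T=0$, we take $|t|\le t_0$, impose $\theta_{\pm t_0}=0$, and send $t_0\to\infty$ after $\delta\to0$. In both cases the average of $e^{i\theta_0(\nu)}$ tends to $\langle e^{i\theta(\nu)}\rangle_\Lambda$.

This is the standard Feynman-Kac limit. The normalized free kernel over a time $t$ has Fourier coefficients $(I_j/I_0)^{t/\delta}$, with the Bessel functions evaluated at $1/(U\delta)$. They converge to $e^{-Utj^2/2}$, and $I_j/I_0\le(I_1/I_0)^{|j|}$ provides a summable bound. The potential is bounded and continuous, so its exponential series converges term by term. As $t_0\to\infty$, the unique positive ground state is selected.

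\subsection{Complex shift}

We prove Theorem~\ref{thm2}(b). Shift $\theta_t\to\theta_t+iu_t$, where $u$ is real, Lipschitz in $t$, and compactly supported in space and time. Apply $|e^{w\cos(\phi+iy)}|\le e^{w\cos\phi}e^{w(\cosh y-1)}$, valid for $w\geq0$, to each term of Eq.~(\ref{F}). After taking the limits,
\begin{align}
\cC(\nu)\le\exp\Big\{-u_0(\nu)+\int dt\Big[\frac{\|\dot u_t\|^2}{2U}+J\sum_{\x,\alpha}\big(\cosh u_t(h_\alpha^\x)-1\big)\Big]\Big\}.
\end{align}
The right side is continuous on the Sobolev space $H^1(\R;\ell^2)$, so the bound extends to that space. For $\zeta>0$, put $K_\zeta=K+\zeta$ and $G=\langle\nu,K_\zeta^{-1/2}\nu\rangle$, and choose
\begin{align}
u_t=\lambda K_\zeta^{-1/2}\exp\big(-|t|\sqrt{UJK_\zeta}\big)\nu .
\end{align}
Then $u_0(\nu)=\lambda G$, $\int\|\dot u_t\|^2dt=\lambda^2\sqrt{UJ}\,G$, and $\int\cE(u_t)dt\le\lambda^2G/\sqrt{UJ}$. Moreover $|u_t(h_\alpha^\x)|\le\cE(u_t)^{1/2}\le\lambda\|\nu\|\le1$, so we may use $\cosh y-1\le y^2$. The exponent is at most
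\begin{align}
-\lambda G+\tfrac32\lambda^2\sqrt{J/U}\,G\le-\tfrac12\lambda G .
\end{align}
Letting $\zeta\to0$ gives Eq.~(\ref{upper}).

\section{Comparison of the rotor model with a Villain model}
\label{app:comp}

This appendix and the next prove Theorem~\ref{thm2}(a). Unnamed constants in both depend only on the moves $h_\alpha$.

\subsection{Two correlation inequalities}

A weight on finitely many angles is \textit{ferromagnetic} if $F=\exp\sum_\xi w_\xi\cos\theta(\xi)$, with integer vectors $\xi$ and $w_\xi\ge0$. We write $\widehat F(\nu)=\int e^{i\theta(\nu)}F/\int F$. Expanding the exponential shows that $0\le\widehat F\le1$.

\begin{lemma}\label{lem:ineq}
Let $F$ be ferromagnetic.

(i) For any phases $\beta_\xi$, the weight $F_\beta=\exp\sum_\xi w_\xi\cos[\theta(\xi)+\beta_\xi]$ satisfies $|\int e^{i\theta(\nu)}F_\beta|\le\widehat F(\nu)\int F_\beta$.

(ii) For every integer $j\neq0$, $\widehat F(j\nu)\ge\widehat F(\nu)^{j^2}$.
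\end{lemma}

Part (i) is the inequality of Messager, Miracle-Sol\'e, and Pfister~\cite{MMP}, which was used to prove order in Ref.~\cite{GS}. Part (ii) is the analog of an inequality for lattice Gaussians~\cite{RSD}. Both follow from Ginibre's duplication~\cite{Ginibre}.

\begin{proof}
The map $(u,v)\mapsto(\theta,\theta')=(u-v,u+v)$ preserves Haar measure. Under it,
\begin{align}
F(\theta)F_\beta(\theta')=\exp\sum_\xi2w_\xi\cos[u(\xi)+\beta_\xi/2]\cos[v(\xi)+\beta_\xi/2],
\end{align}
which is a positive semidefinite kernel in $(u,v)$. For any angle $\phi$,
\begin{align}
\cos\theta(\nu)-\cos[\theta'(\nu)+\phi]=2\sin[u(\nu)+\phi/2]\sin[v(\nu)+\phi/2].
\end{align}
The integral of the product of these two expressions is nonnegative. Optimizing over $\phi$ proves (i).

For (ii), set $\beta=0$ and normalize $\int F=1$. In the semidefinite inner product given by the kernel, $e^{iu(\xi)}$ has squared norm $\widehat F(\xi)$. The inner product of $e^{iu(\xi+\xi')}$ with $e^{iu(\xi-\xi')}$ is $\widehat F(\xi)\widehat F(\xi')$. By Cauchy-Schwarz,
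\begin{align}
\widehat F(\xi+\xi')\widehat F(\xi-\xi')\ge\widehat F(\xi)^2\widehat F(\xi')^2 .
\end{align}
We may assume $\widehat F(\nu)>0$. Taking $\xi=j\nu$ and $\xi'=\nu$ shows inductively that $L_j=\ln\widehat F(j\nu)$ is finite and that $L_{j+1}-2L_j+L_{j-1}\ge2L_1$. Since $L_0=0$, summing twice gives $L_j\ge j^2L_1$.
\end{proof}

\subsection{Averaging over phases}

The Villain weight of stiffness $b$ is
\begin{align}
V_b(\phi)=\sum_{j\in\Z}e^{-j^2/2b}e^{ij\phi}=\sqrt{2\pi b}\sum_{l\in\Z}e^{-b(\phi+2\pi l)^2/2}.
\end{align}
The next lemma lets us replace any part of the action that pins an angle well enough by a Villain weight for that angle.

\begin{lemma}\label{lem:avg}
For every $b>0$ there is $\eta>0$ with the following property. Let $F=F_0\prod_eF_e$ be a product of ferromagnetic weights, and let $\xi_e$ be integer vectors with $\widehat F_e(\xi_e)\ge e^{-\eta}$. Then, for all $\nu$ and all phases $y_e$,
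\begin{align}
\Big|\int e^{i\theta(\nu)}\prod_eV_b(\theta(\xi_e)+y_e)\Big|\le\widehat F(\nu)\int\prod_eV_b(\theta(\xi_e)+y_e).
\label{avg}
\end{align}
\end{lemma}

\begin{proof}
Define $\rho_e(\phi)=\sum_je^{-j^2/2b}e^{ij\phi}/\widehat F_e(j\xi_e)$. By Lemma~\ref{lem:ineq}(ii),
\begin{align}
\sup_\phi|\rho_e(\phi)-V_b(\phi)|\le\sum_je^{-j^2/2b}\big(e^{\eta j^2}-1\big),
\end{align}
which tends to zero with $\eta$. Since $\min V_b>0$, we can fix $\eta$, depending only on $b$, so that every $\rho_e$ is positive. Let $\vartheta$ run over the same torus as $\theta$. Comparing Fourier coefficients in $y_e$ gives
\begin{align}
\int d\vartheta\,F_e(\theta+\vartheta)\,\rho_e\big(y_e-\vartheta(\xi_e)\big)=V_b(\theta(\xi_e)+y_e)\int F_e .
\end{align}
For fixed shifts $\vartheta_0,\vartheta_e$, the weight $F_0(\theta+\vartheta_0)\prod_eF_e(\theta+\vartheta_e)$ has the form $F_\beta$ and obeys Lemma~\ref{lem:ineq}(i). That inequality is preserved under positive mixtures of weights. Integrating $\vartheta_0$ uniformly, and each $\vartheta_e$ against $\rho_e(y_e-\vartheta_e(\xi_e))$, gives Eq.~(\ref{avg}).
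\end{proof}

\subsection{Multipole variables}

Let $L$ be the group of patterns modulo $\cM$, and let $N$ be the largest degree in $\cP$. All differences of order $N+1$ lie in $\cM$, so $L$ is finitely generated. It is torsion-free by the definition of $\cM$, and hence $L\cong\Z^r$. The species charges map $L$ onto $\Z^m$, and the $e_a$ split this map. We may therefore choose patterns $\nu_1,\dots,\nu_r$ that represent a basis of $L$, with $\nu_a=e_a$ for $a\le m$.

Translations act on $L$ by commuting matrices $A_i\in GL_r(\Z)$, defined by
\begin{align}
\omega_{ij}\equiv\nu_j^{\hat x_i}-\sum_l(A_i)_{jl}\,\nu_l\in\cM .
\end{align}
These are integer lattice versions of the matrices in Ref.~\cite{CZL}. Any product of $N+1$ factors $A_i-1$ vanishes. Thus $A^\x=\prod_iA_i^{x_i}$ satisfies
\begin{align}
\|A^\x\|\le C(1+|\x|)^N .
\label{poly}
\end{align}

At $T>0$, set $D=d$ and define $g[\theta]_{\x,j}=\theta_0(\nu_j^\x)$. At $T=0$, set $D=d+1$ and $A_D=1$, and define $g[\theta]_{(\x,n),j}=\theta_{n\tau}(\nu_j^\x)$. The coarse time step $\tau$ is chosen below, and $t_0$ is taken to be a multiple of it. By assumption, $D\ge3$ in both cases. For a field $g$ on $\Z^D$ with $r$ components, put
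\begin{align}
(\nabla g)_{\y,i}=g_{\y+\hat x_i}-A_ig_\y .
\end{align}
Each component $e=(\y,i,j)$ of $\nabla g[\theta]$ has the form $\theta(\xi_e)$. For spatial $i$, $\xi_e$ is a translate of $\omega_{ij}$ at one time. For temporal $i$, $\theta(\xi_e)$ is the change of $\theta(\nu_j^\x)$ over a time $\tau$. We also write $g(\nu)=\sum_{a\le m,\x}\nu_{a,\x}\,g_{\x,a}$, evaluated at $n=0$ when $T=0$. Then $g[\theta](\nu)=\theta_0(\nu)$.

Choose a box $B\subset\Z^D$ such that $g[\theta]$ vanishes on and outside its boundary. At $T=0$, its time extent is $|n|\le t_0/\tau$. The comparison model has independent variables $g_\y\in(\R/2\pi\Z)^r$ inside $B$, has $g=0$ elsewhere, and has weight $\prod_eV_b((\nabla g)_e)$. The product runs over the edges that meet the interior of $B$. We denote its averages by $\langle\cdot\rangle_{\rm V}$.

\subsection{Construction of the factors $F_e$}

We now divide the action (\ref{F}) among the components $e$. Each $e$ uses the time window of length $\tau$ that starts at its own time.
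\begin{itemize}
\item A temporal $e$ uses the time links of the sites in $\xi_e$.
\item For a spatial $e$, write $\xi_e$ as an integer combination of translates $h^{(l)}$ of the moves, in a translation-invariant way. It uses the terms $\cos\theta_t(h^{(l)})$ and the time links of the sites in these moves.
\end{itemize}
Each term of the action is used at most $N_0$ times, where $N_0$ depends only on the moves. Let $F_e$ contain the terms that $e$ uses, with couplings divided by $N_0$. The remainder $F_0$ is ferromagnetic.

We claim that $\widehat F_e(\xi_e)\ge e^{-\eta}$ can be arranged. Setting some angles to zero can only increase $\widehat F_e$. Indeed, when they are integrated out they act on the other angles as random phases, and Lemma~\ref{lem:ineq}(i) applies. We may therefore ignore the boundary conditions. The same observation shows that $\langle e^{i\theta(\nu)}\rangle_\Lambda$ decreases with $\Lambda$, so that $\cC(\nu)$ exists.

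Measure time from the start of the window. Under the time links of $F_e$ alone, the initial angles are uniform and the increments are independent. Using $1-I_1(z)/I_0(z)\le1/z$ with $z=1/(N_0U\delta)$, we find for each site and each $t\le\tau$ that
\begin{align}
\mathbb E[1-\cos(\theta_t-\theta_0)]\le N_0U\tau .
\label{drift}
\end{align}
For temporal $e$, this gives $\widehat F_e(\xi_e)\ge1-CU\tau$.

For spatial $e$, put $Y(\theta)=\sum_l[1-\cos\theta(h^{(l)})]$ and $\beta_0=J\tau/N_0$. The function $Y$ is nonnegative and Lipschitz. Equation~(\ref{drift}) therefore implies, up to an error that vanishes with $\delta$,
\begin{align}
\mathbb E\Big|e^{-(J\delta/N_0)\sum_tY(\theta_t)}-e^{-\beta_0Y(\theta_0)}\Big|\le C\beta_0\sqrt{U\tau}.
\label{static}
\end{align}
As $\beta_0\to\infty$, the measure proportional to $e^{-\beta_0Y}$ concentrates on $Y=0$, where $\theta(\xi_e)=0$ modulo $2\pi$. There are finitely many types of $e$. We can thus fix $\beta_0$ so that $\cos\theta(\xi_e)$ has mean at least $e^{-\eta/2}$ in each of these measures. This fixes $\tau=N_0\beta_0/J$. If $U/J$ is small enough, Eqs.~(\ref{drift}) and~(\ref{static}) give $\widehat F_e(\xi_e)\ge e^{-\eta}$ for all $e$ and all small $\delta$. At $T>0$ we also need $\tau<1/T$. Both requirements hold when $J\ge\kappa_0\max(U,T)$, with $\kappa_0$ depending only on $b$ and the moves.

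To finish, replace $g$ by $g+g[\theta]$ in the numerator and denominator of $\langle e^{ig(\nu)}\rangle_{\rm V}$. Neither integral changes, so we may average both over $\theta$. For fixed $g$, Lemma~\ref{lem:avg} applies to the $\theta$ integral with $y_e=(\nabla g)_e$. Integrating the resulting inequality over $g$ gives
\begin{align}
\big|\langle e^{ig(\nu)}\rangle_{\rm V}\big|\le\widehat F(\nu),
\label{compare}
\end{align}
where $\widehat F(\nu)$ is the average of $e^{i\theta_0(\nu)}$ in the weight (\ref{F}).

\section{Summation over vortices}
\label{app:vortex}

\begin{lemma}\label{lem:vortex}
Let $D\ge3$. There is $b_0$, depending only on the matrices $A_i$, such that for $b\ge b_0$, all boxes $B$, and all $\nu$,
\begin{align}
\langle e^{ig(\nu)}\rangle_{\rm V}\ge e^{-R(\nu)/b},\qquad R(\nu)=\sup_g\frac{g(\nu)^2}{\|\nabla g\|^2}.
\end{align}
The supremum runs over nonzero real fields supported inside $B$.
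\end{lemma}

The proof follows the sine-Gordon and cluster expansion method of Refs.~\cite{FS82,KK}, in the form used in Refs.~\cite{Bauer,BCHMR,GT}. The additional point is that the matrices $A_i$ cost only polynomial factors in the size of a vortex.

\subsection{Cochains and local fillings}

Substitute $g_\y=A^\y g'_\y$. Then $(\nabla g)_{\y,i}=A^{\y+\hat x_i}(g'_{\y+\hat x_i}-g'_\y)$ is an ordinary difference multiplied by a matrix in $GL_r(\Z)$. We work with $\R^r$-valued cubical cochains on $B$ that vanish on cells contained in the boundary. Let $\mathsf d$ be the usual coboundary operator. For a cell $\sigma$, let $\y(\sigma)$ be its corner with the largest coordinates, and define the norm
\begin{align}
\|f\|^2=\sum_\sigma|A^{\y(\sigma)}f_\sigma|^2 ,
\end{align}
with the corresponding inner product. Then $\|\mathsf dg'\|=\|\nabla g\|$. A cell and its faces have corners $\y(\sigma)$ within distance one, so $\|\mathsf df\|\le C_0\|f\|$ uniformly in $B$. Each cell in the support of an integer cochain contributes a positive integer to $\|f\|^2$.

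We need an explicit way to write closed cochains as coboundaries. On an interval $[0,n]$, with edges labeled by their left ends, define $(\mathsf kf)_x=-\sum_{y\ge x}f_y$ at the interior points. Let $\mathsf pf$ equal $\sum_yf_y$ on the first edge and zero on the others. Let both maps vanish on $0$-cochains. Then $\mathsf{dk}+\mathsf{kd}=1-\mathsf p$. On a box, take $\mathsf k=\sum_i\mathsf p_1\cdots\mathsf p_{i-1}\mathsf k_i$, with the usual signs of a graded tensor product. The sum telescopes to
\begin{align}
\mathsf{dk}+\mathsf{kd}=1-\mathsf p_1\cdots\mathsf p_D .
\end{align}
The last term vanishes in degrees below $D$. Since $D\ge3$, every closed cochain $v$ of degree one or two equals $\mathsf d\mathsf kv$. The map $\mathsf k$ preserves integrality, and its unweighted $\ell^1$ norm is at most $D$ times the longest side.

Call two $2$-cells adjacent if they are faces of one $3$-cell. A \textit{vortex} $\gamma$ is a nonzero closed integer $2$-cochain with connected support. Two vortices are compatible if their supports are disjoint and not adjacent. Every closed integer $2$-cochain is uniquely a sum of pairwise compatible vortices. A vortex with $\|\gamma\|^2=n$ occupies at most $n$ cells. Counting connected sets and integer values shows that at most $C^n$ such vortices contain a given cell.

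Let $B_\gamma$ be the bounding box of $\gamma$, enlarged by one unit and intersected with $B$. Its sides are $O(n)$. Applying $\mathsf k$ in $B_\gamma$ gives an integer $1$-cochain $l_\gamma$ with
\begin{align}
\mathsf dl_\gamma=\gamma,\qquad l_{-\gamma}=-l_\gamma,\qquad \operatorname{supp}l_\gamma\subset B_\gamma,\qquad\|l_\gamma\|\le Cn^{C}.
\label{fill}
\end{align}
For the last bound, multiply both cochains by the constant matrix $A^\y$ for one point $\y\in B_\gamma$. This commutes with $\mathsf k$. By Eq.~(\ref{poly}), the unweighted norms of the results agree with the weighted norms of $\gamma$ and $l_\gamma$ up to factors $Cn^N$.

\subsection{Spin waves and vortices}

The Villain weight is proportional to $\sum_le^{-b\|\mathsf dg'+2\pi l\|^2/2}$, summed over integer $1$-cochains $l$. The sum over integer coboundaries extends the $g'$ integral to all real fields. What remains is a sum over classes of $l$. These correspond one to one to the closed integer $2$-cochains $v=\mathsf dl$.

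Let $f$ be the real coboundary with $\langle f,\mathsf dg'\rangle=g(\nu)$ for all $g'$, so that $\|f\|^2=R(\nu)$. Let $l^\perp$ be the part of $l$ orthogonal to the real coboundaries. The Gaussian integral gives
\begin{align}
\langle e^{ig(\nu)}\rangle_{\rm V}=e^{-\|f\|^2/2b}\,
\frac{\sum_ve^{-2\pi^2b\|l^\perp\|^2}e^{-2\pi i\langle f,l\rangle}}{\sum_ve^{-2\pi^2b\|l^\perp\|^2}} .
\label{split}
\end{align}
The phase depends only on $v$, because $g(\nu)$ is an integer for integer $g'$. For $v=\sum\gamma$ it equals $\prod_\gamma e^{i\sigma_\gamma}$, with $\sigma_\gamma=-2\pi\langle f,l_\gamma\rangle$.

The cochain $l^\perp$ is a linear function of $v$, and $\|v\|=\|\mathsf dl^\perp\|\le C_0\|l^\perp\|$. Hence
\begin{align}
2\pi^2b\|l^\perp\|^2=\kappa\|v\|^2+Q(v),\qquad\kappa=2\pi^2b/C_0^2,
\end{align}
with $Q$ a positive semidefinite quadratic form. Write $e^{-Q(v)}=\mathbb E\,e^{i\varphi(v)}$, where $\varphi$ is a centered Gaussian linear functional. The ratio in Eq.~(\ref{split}) becomes $\mathbb E\,\Xi(\varphi,\sigma)/\mathbb E\,\Xi(\varphi,0)$, where
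\begin{align}
\Xi(\varphi,\sigma)=\sum_{\{\gamma\}\ \rm compatible}\ \prod_\gamma z_\gamma\,e^{i[\varphi(\gamma)+\sigma_\gamma]},\qquad z_\gamma=e^{-\kappa\|\gamma\|^2}.
\end{align}

\subsection{Cluster expansion}

We use the following theorem~\cite{KP,Ueltschi}. Let $w_\gamma$ be complex weights and $a_\gamma\ge0$. Suppose that $\sum_\gamma|w_\gamma|e^{a_\gamma}<\infty$, and that for every $\gamma'$ the same sum restricted to $\gamma$ incompatible with $\gamma'$ is at most $a_{\gamma'}$. Then the partition function of compatible families equals $\exp\sum_{j\ge1}\sum_{\gamma_1,\dots,\gamma_j}\phi_j\prod_{i}w_{\gamma_i}$. The Ursell coefficients $\phi_j(\gamma_1,\dots,\gamma_j)$ are real and symmetric, depend only on the compatibility relation, and satisfy
\begin{align}
\sum_{j\ge1}j\sum_{\gamma_2,\dots,\gamma_j}|\phi_j|\prod_{i\ge2}|w_{\gamma_i}|\le e^{a_{\gamma_1}} .
\label{KP}
\end{align}

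Take $a_\gamma=\|\gamma\|^2$. The hypothesis holds for $|w_\gamma|\le2z_\gamma$ once $\kappa$ is large, since the restricted sum is at most $Ca_{\gamma'}\sum_{n\ge1}C^ne^{-(\kappa-1)n}$. For a tuple $X=(\gamma_1,\dots,\gamma_j)$, put $z_X=\phi_j\prod z_{\gamma_i}$, $\varphi_X=\sum\varphi(\gamma_i)$, and $\sigma_X=\sum\sigma_{\gamma_i}$. Pairing $X$ with $-X$ gives
\begin{align}
\Xi(\varphi,\sigma)=\exp\sum_Xz_X\cos(\varphi_X+\sigma_X)>0 .
\end{align}
Let $\mathbb E'$ be the Gaussian average reweighted by $\Xi(\varphi,0)$. It is a probability measure and is even in $\varphi$, so $\mathbb E'\sin\varphi_X=0$. Jensen's inequality gives
\begin{align}
\frac{\mathbb E\,\Xi(\varphi,\sigma)}{\mathbb E\,\Xi(\varphi,0)}
\ge\exp\sum_Xz_X(\cos\sigma_X-1)\,\mathbb E'\cos\varphi_X
\ge\exp\Big(-\frac12\sum_X|z_X|\sigma_X^2\Big).
\end{align}
Now use $\sigma_X^2\le j\sum_i\sigma_{\gamma_i}^2$, the symmetry of $\phi_j$, and $j\le2^{j-1}$. Equation~(\ref{KP}) with weights $2z_\gamma$ gives the first inequality in
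\begin{align}
\sum_X|z_X|\sigma_X^2\le\sum_\gamma z_\gamma e^{a_\gamma}\sigma_\gamma^2
\le4\pi^2\sum_\gamma z_\gamma e^{a_\gamma}\|l_\gamma\|^2\,\|f\mathbf 1_{B_\gamma}\|^2
\le C\|f\|^2\sum_{n\ge1}n^CC^ne^{-(\kappa-1)n}.
\end{align}
The last step uses Eq.~(\ref{fill}) and the fact that a given edge lies in $B_\gamma$ for at most $Cn^DC^n$ vortices with $\|\gamma\|^2=n$. The right side is $O(e^{-\kappa})\|f\|^2$, which is below $\|f\|^2/b$ for large $b$. Together with Eq.~(\ref{split}), this proves Lemma~\ref{lem:vortex}.

\subsection{Completion of the proof}

It remains to compare $R(\nu)$ with $G_s(\nu)$. Given a real field $g$ on $\Z^d$, let $u_{a,\x}=g_{\x,a}$ for $a\le m$. For bounded $\y$, the vector $g_{\x+\y}$ equals $A^\y g_\x$ plus a bounded linear combination of values of $\nabla g$ near $\x$. For a move $h$, the row vector $\sum_{a,\y}h_{a,\y}(A^\y)_{a\,\cdot}$ lists the coordinates of $h$ in $L$, and so it vanishes. Therefore $u(h^\x)$ is a bounded combination of nearby values of $\nabla g$, and $\cE(u)\le C\|\nabla g\|^2$.

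At $T>0$, Eq.~(\ref{G}) now gives $g(\nu)^2=u(\nu)^2\le CG_1(\nu)\|\nabla g\|^2$. At $T=0$, we apply the estimate to each time slice and obtain
\begin{align}
\mathcal S\equiv\sum_n\big[\cE(u_n)+\|u_{n+1}-u_n\|^2\big]\le C\|\nabla g\|^2 .
\end{align}
The Cauchy-Schwarz inequality in frequency space then gives
\begin{align}
u_0(\nu)^2\le\mathcal S\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\langle\nu,(K+2-2\cos\omega)^{-1}\nu\rangle
=\mathcal S\,\langle\nu,[K(K+4)]^{-1/2}\nu\rangle\le\tfrac12\,\mathcal S\,G_{1/2}(\nu).
\end{align}
In both cases, $R(\nu)\le C_1G_s(\nu)$ with $C_1$ independent of $B$ and $\nu$.

Given $\varepsilon$, choose $b\ge\max(b_0,C_1/\varepsilon)$, then $\eta$ by Lemma~\ref{lem:avg}, and then $\kappa_0$ as in Appendix~\ref{app:comp}. Equation~(\ref{compare}) and Lemma~\ref{lem:vortex} give $\widehat F(\nu)\ge e^{-\varepsilon G_s(\nu)}$. This bound is uniform in small $\delta$, in $t_0$, and in $\Lambda$. Taking the limits proves Eq.~(\ref{lower}).

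\section{Evaluation of the infrared integrals of Model Series B}
\label{app:B}

\subsection{Moves and stiffness matrix}

Modulo translates of $\Delta^\mu e_a$ with $|\mu|=N_a+1$, any pattern can be written as $\sum_a\sum_{|\mu|\le N_a}y_{a,\mu}\Delta^\mu e_a$. For $|\mu'|\le|\mu|$, the monomial $\x^{\mu'}$ of species $a$ takes the value $\mu!\,\delta_{\mu\mu'}$ on $\Delta^\mu e_a$. By induction on the degree, the separately conserved moments force $y_{a,\mu}=0$ unless $\mu=\mu_a(i)$ for some $i$. The hybrid moments then require $\sum_aq_{a,i}\,y_{a,\mu_a(i)}=0$. This proves that the moves (\ref{movesB}) generate $\cM$ over the rationals.

The first family of moves contributes an amount $\asymp k^2|\psi|^2$ to $\tilde u^\dagger K\tilde u$. Each move of the second family contributes $|v_{a,i}\psi_a-v_{b,i}\psi_b+O(k|\psi|)|^2$. The errors are controlled by the first contribution, which proves Eq.~(\ref{KB}). Inverting it gives
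\begin{align}
[K^{-1}]_{aa}\asymp k^{-2N_a}[(\Gamma+k^2)^{-1}]_{aa}.
\label{Kinv}
\end{align}
The matrix $\Gamma$ is bounded, so its least eigenvalue is at least $(\det\Gamma)/C$. With Eq.~(\ref{CS}), we obtain for both values of $s$
\begin{align}
[K^{-s}]_{aa}\le Ck^{-2sN_a}(\det\Gamma+k^2)^{-s}.
\label{Kup}
\end{align}

\subsection{Arbitrary pairing}

Let $d\ge2s(N_a+1)$, so that $d\ge2$. Suppose first that $\det\Gamma$ does not vanish identically on the sphere. Equation~(\ref{Kup}) gives
\begin{align}
G_s(e_a)\le C\int d\Omega\int_0^{\pi\sqrt d}\frac{k^{2s-1}dk}{(\det\Gamma+k^2)^s}\le C\int d\Omega\,\big(1+|\ln\det\Gamma|\big).
\end{align}
This is finite, because the logarithm of the modulus of a nonzero real-analytic function is locally integrable.

Suppose next that $\det\Gamma\equiv0$. Where all $\Omega_j\ne0$, a null vector has $v_{b,i}\psi_b=v_{1,i}\psi_1$ for all $b$ and $i$, and $\psi_1\ne0$. Hence $v_{b,i}/v_{1,i}$ is independent of $i$. It follows that $\lambda_b=\mu_b(i)-\mu_1(i)$ and $q_{b,i}/q_{1,i}$ are independent of $i$. Each component of $\mu_1(i)$ vanishes for some $i$, so $\lambda_b$ has nonnegative components. For $\mu_1(i)=N_1\hat x_j$, the ratio $q_{b,i}/q_{1,i}$ is a $j$-independent multiple of $\binom{N_1+\lambda_{b,j}}{N_1}$. All components of $\lambda_b$ are therefore equal, and $N_b-N_1=|\lambda_b|\ge d$ for every $b\ge2$. Since $d>N_a$, this case can occur only for $a=1$.

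In that case, let $\nu$ be a nonzero integer pattern proportional to $e_1-(q_{1,i}/q_{2,i})\Delta^{\lambda_2}e_2$. It carries charge of species 1. By Eq.~(\ref{movesB}), all its differences of order $N_1$ lie in $\cM$. Lemma~\ref{lem:pc}(ii) gives $G_s(\nu)<\infty$. Thus the charge symmetry of species $a$ can break for every pairing.

\subsection{Positive temperature in $d=2N_a+1$}

In this dimension the powers of $k$ in Eq.~(\ref{Kinv}) cancel those of the volume element. For each eigenvalue $w$ of $\Gamma$, the radial integral is $\int_0^{O(1)}dk/(w+k^2)\asymp w^{-1/2}$. This proves Eq.~(\ref{angular}).

When $x_i$ is paired with $x_i^2$, we have $v_{1,i}=\Omega_i/\ell$ and $v_{2,i}=\Omega_i^2/2$. Lagrange's identity for $\det\Gamma=|v_1|^2|v_2|^2-(v_1\cdot v_2)^2$ gives Eq.~(\ref{det}). The determinant vanishes exactly when all nonzero components of $\Omega$ are equal, which happens at finitely many points. Let $I$ be the set of nonzero components at such a point. Nearby, the terms with $i,j\in I$ control $(\Omega_i-\Omega_j)^2$, and those with $i\in I$, $j\notin I$ control $\Omega_j^2$. Hence $\det\Gamma$ is comparable to the squared distance from the zero. Therefore $(\det\Gamma)^{-1/2}$ is integrable on the sphere for $d\ge3$, and so is $[\Gamma^{-1/2}]_{aa}$.

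When $x_i$ is paired with $x_1x_i$, we have $\Gamma_{22}=|v_2|^2\le\Omega_1^2$, so $K_{22}\le Ck^4(\Omega_1^2+k^2)$. Every pattern satisfies $\tilde\nu^\dagger K^{-1}\tilde\nu\ge|\tilde\nu_2|^2/K_{22}$. If $\tilde\nu_2(\mathbf 0)\ne0$ and $d=5$, then for some $k_0>0$,
\begin{align}
G_1(\nu)\ge\frac1C\int_0^{k_0}dk\int\frac{d\Omega}{\Omega_1^2+k^2}\ge\frac1{C'}\int_0^{k_0}\frac{dk}k=\infty .
\end{align}

\subsection{Two spatial dimensions at zero temperature}

We return to the pairing of $x_i$ with $x_i^2$. The upper bound in Eq.~(\ref{K22}) is Eq.~(\ref{Kup}). For the lower bound, choose $\tilde u_2=1$ and $\psi_1=\psi_2\,(v_1\cdot v_2)/|v_1|^2$. Then $|\tilde u|\le C$, and Eq.~(\ref{KB}) gives $\tilde u^\dagger K\tilde u\le Ck^4(\det\Gamma+k^2)$. The claim follows from
\begin{align}
1\le[K^{-1/2}]_{22}\;\tilde u^\dagger K^{1/2}\tilde u\le[K^{-1/2}]_{22}\,|\tilde u|\,(\tilde u^\dagger K\tilde u)^{1/2}.
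\end{align}
Consequently,
\begin{align}
G_{1/2}(e_2^\x-e_2)\asymp\int d^2\kk\,\frac{1-\cos\kk\cdot\x}{k^2(\det\Gamma+k^2)^{1/2}} .
\label{Gx}
\end{align}
The zeros of $\det\Gamma$ are quadratic, so $\int d\Omega\,(\det\Gamma+k^2)^{-1/2}\le C\ln(2+1/k)$. For large $|\x|$, the right side of Eq.~(\ref{Gx}) is therefore at most
\begin{align}
C\int_0^{\pi\sqrt2}\frac{dk}k\min(1,k^2|\x|^2)\ln(2+1/k)\le C'\ln^2|\x| .
\end{align}

For the reverse bound, we may assume $|x_1|\ge|\x|/\sqrt2$, by the symmetry that exchanges the axes. Keep only the region $1/|x_1|\le k_2\le1$, $k_2\le k_1\le\sqrt{k_2}$. There $k\asymp k_1$ and $\det\Gamma+k^2\le Ck_2^2/k_1^2$, so the denominator in Eq.~(\ref{Gx}) is at most $Ck_1k_2$. Integration by parts bounds the oscillating part of the $k_1$ integral by $2/(k_2|x_1|)\le2$. Hence
\begin{align}
\int_{1/|x_1|}^1\frac{dk_2}{k_2}\int_{k_2}^{\sqrt{k_2}}\frac{dk_1}{k_1}(1-\cos\kk\cdot\x)
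\ge\int_{1/|x_1|}^1\frac{dk_2}{k_2}\Big(\frac12\ln\frac1{k_2}-2\Big)=\frac14\ln^2|x_1|-2\ln|x_1| .
\end{align}
This proves Eq.~(\ref{log2}).

\end{document}
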